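# A short proof that hyperbolic groups act properly on $L^p(\partial\Gamma\times\partial\Gamma)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica proved that a non-elementary hyperbolic group $\Gamma$ acts properly by affine isometries on $L^p(\partial\Gamma\times\partial\Gamma)$ when $p$ exceeds its hyperbolic dimension. The known proofs first replace the word metric by a strongly hyperbolic one. We give a direct proof in the word metric, with a cocycle obtained by summing visual distances along a geodesic. The proof works for every invariant Radon measure of full support, and for every $p$ above the conformal dimension of $\partial\Gamma$.

## 1. Introduction

Let $\Gamma$ be a non-elementary hyperbolic group, let $\partial^2\Gamma$ be the space of ordered pairs of distinct boundary points, and let $1\le p<\infty$. An invariant measure $\nu$ on $\partial^2\Gamma$ gives an isometric representation $(gF)(\xi,\eta)=F(g^{-1}\xi,g^{-1}\eta)$ on $L^p(\nu)$. A *cocycle* is a map $c:\Gamma\to L^p(\nu)$ with $c_{gh}=c_g+gc_h$. It is *proper* if $\|c_g\|_p\to\infty$ as $g\to\infty$. In that case $F\mapsto gF+c_g$ is a proper affine isometric action.

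### Previous results

Nica [N1, Theorems 1.2 and 7.3] constructed a proper cocycle in $L^p(\partial^2\Gamma,\nu)$ for a Bowen–Margulis measure $\nu$, whenever $p$ exceeds Mineyev's hyperbolic dimension $\hbar(\Gamma)$. His proof needs a metric on $\Gamma$ for which the boundary action is exactly Möbius, and takes it from Mineyev's construction [M1, M2].

The simplest proof I know of substitutes the Green metric of a random walk. Nica and Špakula [NS] showed that this metric is strongly hyperbolic, using Gouëzel's strong Ancona inequalities [Go]. Either way, one then needs Nica's Möbius calculus and Patterson–Sullivan estimates.

Proper actions with other linear parts are due to Yu [Yu], with further proofs in [AL, CDHL, N2]. Bourdon [Bo] obtained one on a finite sum of copies of $\ell^p(\Gamma)$, for $p$ above the Ahlfors regular conformal dimension $\operatorname{Confdim}\partial\Gamma\le\hbar(\Gamma)$. These results do not concern the representation on $\partial^2\Gamma$. See [GZ, §1] for a recent summary.

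### The result

**Theorem.** *Let $\Gamma$ be a non-elementary hyperbolic group with word length $|\cdot|$, and let $\nu$ be any $\Gamma$-invariant Radon measure of full support on $\partial^2\Gamma$. Let $1\le p<\infty$ satisfy $p>\hbar(\Gamma)$, or merely $p>\operatorname{Confdim}\partial\Gamma$. Then there are a cocycle $c:\Gamma\to L^p(\partial^2\Gamma,\nu)$ and constants $m,L>0$ such that*
$$\|c_g\|_p^p\ \ge\ m\,\lfloor |g|/L\rfloor\qquad(g\in\Gamma).$$

Nica's measure is of this kind and gives no mass to the diagonal. So the Theorem contains his, with the same representation, the same range of $p$, and the same linear growth of $\|c_g\|_p^p$. The arbitrary measure and the conformal dimension bound appear to be new for this representation.

The main novelty is the proof. It uses no strongly hyperbolic metric, random walk or Möbius calculus. All it needs from $\nu$, besides invariance, is that compact sets have finite measure and nonempty open sets have positive measure.

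Sections 2 and 3 give the whole proof for large $p$, from three textbook facts. Section 4 identifies the range of $p$ by checking the convergence of one series. Section 5 recalls why Bowen–Margulis measures exist without any special metric. Our cocycle differs from Nica's, and we do not discuss his separate corollary on $\ell^p$-cohomology.

### The idea and its sources

In a tree, Nica's cocycle counts, with sign, the edges of the line $(\xi,\eta)$ that separate $1$ from $g$. In a general Cayley graph such a count has bounded errors, which need not be integrable. We replace the yes-or-no question "does $x$ separate $y$ from $\xi$?" by the visual distance between $y$ and $\xi$ seen from $x$. The errors then decay geometrically.

Visual distances from a moving basepoint were used in [CDHL], following a suggestion of Alvarez and Lafforgue, to build cocycles for a different representation. Extending Lipschitz boundary functions radially to the group, and thereby reaching the conformal dimension, comes from [BP, Bo].

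## 2. The cocycle

Let $d$ be a word metric, $|x|=d(1,x)$, and $\overline\Gamma=\Gamma\cup\partial\Gamma$. Extend the Gromov product
$$(a,b)_x=\tfrac12\big(d(x,a)+d(x,b)-d(a,b)\big)$$
to $a,b\in\overline\Gamma$ by taking the upper limit over points of $\Gamma$ tending to $a$ and $b$. The extension is $\Gamma$-invariant and upper semicontinuous. When the basepoint is $1$ we write $(a|b)$.

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive multiplicative constants. These constants do not depend on variable points of $\overline\Gamma$, unless a subscript says so.

We use the following standard facts [BH, III.H; GH, Chapters 2 and 7], valid for some $\delta>0$.

* **(H1)** $\min\{(a,b)_x,(b,a')_x\}\le(a,a')_x+\delta$ for all $a,a',b\in\overline\Gamma$ and $x\in\Gamma$.
* **(H2)** Distinct $\xi,\eta\in\partial\Gamma$ are joined by a geodesic $\gamma:\mathbb Z\to\Gamma$, and $d(x,\gamma)\le(\xi,\eta)_x+\delta$ for all $x\in\Gamma$.
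* **(H3)** $\partial\Gamma$ is compact, and its topology is given by a *visual metric*, that is, a metric $\asymp e^{-\varepsilon(\cdot|\cdot)}$ for some $\varepsilon>0$.

### Radial projection

Fix distinct $\alpha,\beta\in\partial\Gamma$ and put $\kappa=(\alpha|\beta)+\delta$. Since $(x\alpha,x\beta)_x=(\alpha|\beta)$, (H1) shows that
$$\text{for all }x\in\Gamma,\ a\in\overline\Gamma\text{ there is }\zeta\in\{x\alpha,x\beta\}\text{ with }(a,\zeta)_x\le\kappa.\tag{1}$$

For $x\in\Gamma$, choose $x^*\in\partial\Gamma$ with $(1,x^*)_x\le\kappa$. For $\xi\in\partial\Gamma$, put $\xi^*=\xi$. The identity $(x|z)+(1,z)_x=|x|$ for $z\in\Gamma$ gives $(x|x^*)\ge|x|-\kappa$. Hence $(a|a^*)\ge(a|b)-\kappa$ for all $a,b\in\overline\Gamma$, and two applications of (H1) give
$$(a^*|b^*)\ge(a|b)-\kappa-2\delta.\tag{2}$$

For $q>0$, call a metric $\rho$ on $\partial\Gamma$ *$q$-summable* if

* **(A)** $\rho(\xi,\eta)\lesssim e^{-\varepsilon(\xi|\eta)}$ for some $\varepsilon>0$, and
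* **(B)** $\sum_{x\in\Gamma}\rho\big(x^*,(xg)^*\big)^q<\infty$ for every $g\in\Gamma$.

Condition (A) makes $\rho$ continuous. Since $(x|xg)\ge|x|-|g|$, it also gives, by (2),
$$\rho\big(x^*,(xg)^*\big)\lesssim_g e^{-\varepsilon|x|}.\tag{3}$$
Balls in $\Gamma$ grow at most exponentially, so *a visual metric is $q$-summable for all large $q$*. The Theorem for large $p$ is therefore a case of the following statement.

**Proposition.** *If $\partial\Gamma$ has a $q$-summable metric $\rho$, then the conclusion of the Theorem holds for every $p\ge1$ with $p>q$.*

### The formula

For $x\in\Gamma$, define a pseudometric on $\overline\Gamma$, the distance seen from $x$, by
$$\rho_x(a,b)=\rho\big((x^{-1}a)^*,(x^{-1}b)^*\big).$$
Then $\rho_{gx}(ga,gb)=\rho_x(a,b)$. By (A) and (2),
$$\rho_x(a,b)\lesssim e^{-\varepsilon(a,b)_x}.\tag{4}$$

We call $\ell=(\xi,\eta)\in\partial^2\Gamma$ a *line*. The lines near $x$ and the points near $\ell$ are
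$$U_x=\{(\xi,\eta)\in\partial^2\Gamma:(\xi,\eta)_x<2\kappa+1\},\qquad I(\ell)=\{x\in\Gamma:\ell\in U_x\}.$$
We have $U_x=xU_1$. The set $U_1$ is open, and by (H3) it is relatively compact in $\partial^2\Gamma$. So $\nu(U_x)=\nu(U_1)<\infty$, and there is $r>0$ such that $\rho_x(\xi,\eta)\ge r$ whenever $(\xi,\eta)\in U_x$.

For $\ell=(\xi,\eta)$, define
$$\boxed{\;c_g(\ell)=\sum_{x\in I(\ell)}\big(\rho_x(\xi,g)-\rho_x(\xi,1)\big).\;}$$

## 3. Proof of the Proposition

### Step 1. A coordinate along a line

Fix $\ell=(\xi,\eta)$ and write $I=I(\ell)$. Take a geodesic $\gamma$ from $\xi$ to $\eta$ as in (H2), and put
$$t(y)=\tfrac12\lim_{n\to\infty}\big(d(y,\gamma_{-n})-d(y,\gamma_n)\big)\qquad(y\in\Gamma).$$
The limit exists because the sequences $d(y,\gamma_{\pm n})-n$ are non-increasing and bounded below. The function $t$ is $1$-Lipschitz, and $t(\gamma_k)=k$. We use it only for pointwise estimates, so its dependence on $\gamma$ is harmless.

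The difference $t(y)-t(x)$ is the limit of $(y,\gamma_n)_x-(y,\gamma_{-n})_x$. As Gromov products are non-negative,
$$t(y)-t(x)\le(y,\eta)_x,\qquad t(x)-t(y)\le(y,\xi)_x.\tag{5}$$

By (H2), each $x\in I$ is within $R=2\kappa+1+\delta$ of some $\gamma_k$, and then $|t(x)-k|\le R$. So there is $N$, independent of $\ell$, such that *at most $N$ points of $I$ have their $t$-value in any given interval of length $1$*. In particular,
$$\sum_{x\in I}e^{-\theta|t(x)-s|}\le\frac{2N}{1-e^{-\theta}}\qquad(s\in\mathbb R,\ \theta>0).\tag{6}$$

### Step 2. The map $c$ is a cocycle in $L^p$

Fix $g$ and put $w_x=\rho_x(1,g)$. By the triangle inequality, the $x$-term of $c_g(\ell)$ has absolute value at most $w_x$. By (3), applied to $x^{-1}$,
$$w_x\lesssim_g e^{-\varepsilon|x|}\le e^{-\varepsilon|t(x)-t(1)|}.$$
Since $q<p$, (6) gives $\sum_{x\in I}w_x^{1-q/p}\lesssim_g1$, uniformly in $\ell$. Thus the series for $c_g(\ell)$ converges absolutely, $c_g$ is a Borel function, and
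$$|c_g(\ell)|^p\le\Big(\sup_{x\in I}w_x^{q/p}\cdot\sum_{x\in I}w_x^{1-q/p}\Big)^p\lesssim_g\sum_{x\in\Gamma}w_x^q\,\mathbf 1_{U_x}(\ell).$$
Integrating and using (B), we get
$$\|c_g\|_p^p\lesssim_g\nu(U_1)\sum_{x\in\Gamma}w_x^q<\infty.$$

The cocycle identity follows from the equivariance of $I$ and $\rho_x$:
$$c_h(g^{-1}\ell)=\sum_{x\in I(\ell)}\big(\rho_x(\xi,gh)-\rho_x(\xi,g)\big)=c_{gh}(\ell)-c_g(\ell).$$

### Step 3. The cocycle is large on lines that follow $[1,g]$

Let $[1,g]$ be the vertex set of a geodesic from $1$ to $g$. We claim that, for some $K\ge0$ independent of $g$ and $\ell$,
$$|c_g(\ell)|\ \ge\ r\cdot\#\big(I(\ell)\cap[1,g]\big)-K.\tag{7}$$

Let $x,y\in\Gamma$. By (4) and (5),
$$
\begin{aligned}
|\rho_x(\xi,y)-\rho_x(\xi,\eta)|\le\rho_x(y,\eta)&\lesssim e^{-\varepsilon|t(x)-t(y)|}&&\text{if }t(x)<t(y),\\
\rho_x(\xi,y)&\lesssim e^{-\varepsilon|t(x)-t(y)|}&&\text{if }t(x)\ge t(y).
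\end{aligned}
$$
Apply this to $y=g$ and $y=1$, and sum the errors over $I$ using (6). We obtain, uniformly in $g$ and $\ell$,
$$c_g(\ell)=\sum_{x\in I}\rho_x(\xi,\eta)\big(\mathbf 1_{t(x)<t(g)}-\mathbf 1_{t(x)<t(1)}\big)+O(1).$$
The nonzero terms all have the same sign, and each has absolute value at least $r$. Writing $u\le v$ for the two numbers $t(1),t(g)$, we get
$$|c_g(\ell)|\ge r\cdot\#\{x\in I:u\le t(x)<v\}-O(1).$$

If $x\in[1,g]$, then $(1,g)_x=0$. So (5) and (H1) give
$$u-t(x)\le\min\{(1,\eta)_x,(g,\eta)_x\}\le\delta,\qquad t(x)-v\le\min\{(1,\xi)_x,(g,\xi)_x\}\le\delta.$$
By Step 1, only boundedly many points of $I$ have $t$-value within $\delta$ of $u$ or $v$. Every other point of $I\cap[1,g]$ satisfies $u\le t(x)<v$. This proves (7).

### Step 4. Properness

Fix an integer $L$ with $rL\ge K+1$. For a geodesic segment $S$ with $L$ vertices, consider the open set $U_S=\bigcap_{x\in S}U_x$.

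This set is nonempty. Indeed, let $y,z$ be the endpoints of $S$. By (1), choose $\eta\in\partial\Gamma$ with $(y,\eta)_z\le\kappa$, and then $\xi\in\partial\Gamma$ with $(\xi,\eta)_y\le\kappa$. For $x\in S$ and $a,b\in\Gamma$ we have
$$d(a,x)+d(x,b)\le d(a,y)+d(y,z)+d(z,b),$$
which says that $(a,b)_x\le(a,b)_y+(y,b)_z$. Letting $a\to\xi$ and $b\to\eta$ gives $(\xi,\eta)_x\le2\kappa$. Hence $(\xi,\eta)\in U_S$.

There are finitely many such segments up to translation, and $\nu$ is invariant with full support. Therefore $m=\min_S\nu(U_S)>0$.

The geodesic $[1,g]$ contains $n=\lfloor|g|/L\rfloor$ disjoint segments $S_1,\dots,S_n$ with $L$ vertices each. If $\ell$ lies in exactly $k\ge1$ of the sets $U_{S_i}$, then (7) gives $|c_g(\ell)|\ge krL-K\ge k$. So $|c_g|^p\ge\sum_i\mathbf 1_{U_{S_i}}$ everywhere, and
$$\|c_g\|_p^p\ge m\lfloor|g|/L\rfloor.\qquad\blacksquare$$

## 4. The range of $p$

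### Hyperbolic dimension

Call a metric $\hat d$ on $\Gamma$ *admissible* if it is left-invariant, roughly geodesic, and quasi-isometric to $d$ through the identity map. Write $\langle a,b\rangle_x$ for its Gromov product, and $\langle a|b\rangle$ when $x=1$. A metric $\rho\asymp e^{-\sigma\langle\cdot|\cdot\rangle}$ on $\partial\Gamma$, with $\sigma>0$, is a *visual metric for $\hat d$*.

The number $\hbar(\Gamma)$ is the infimum of the Hausdorff dimensions of certain metrics of this kind [M2, §10; N1, §7.3]. Its definition imposes further conditions on $\hat d$ and $\rho$, which we will not need. We use two standard facts.

* By stability of quasi-geodesics, an admissible metric is hyperbolic with boundary $\partial\Gamma$, and for some $\lambda\ge1$ (see [BS, §5])
$$\lambda^{-1}(a,b)_x-\lambda\le\langle a,b\rangle_x\le\lambda(a,b)_x+\lambda.\tag{8}$$
* Coornaert's dimension formula ([Co]; [BHM, Theorem 2.3] in this generality) states that
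$$\limsup_{n\to\infty}\tfrac1n\log\#\{x:\hat d(1,x)\le n\}=\sigma\dim_H(\partial\Gamma,\rho).\tag{9}$$
It is usually stated for small $\sigma$. Replacing $\rho$ by a small power reduces to that case.

**Lemma 1.** *A visual metric $\rho$ for an admissible metric is $q$-summable for every $q>\dim_H(\partial\Gamma,\rho)$.*

*Proof.* The left inequality in (8) gives (A). The right one gives $\langle1,x^*\rangle_x\le\lambda\kappa+\lambda$. So the proofs of (2) and (3) apply to $\hat d$ and yield
$$\rho\big(x^*,(xg)^*\big)\lesssim_g e^{-\sigma\hat d(1,x)}.$$
Now (B) follows from (9). $\blacksquare$

If $p>\hbar(\Gamma)$, choose such a $\rho$ and a number $q$ with $\dim_H(\partial\Gamma,\rho)<q<p$, and apply the Proposition. This proves the Theorem in Nica's full range.

### Conformal dimension

This subsection is needed only for the improvement on Nica's range. A metric on $\partial\Gamma$ is *Ahlfors $Q$-regular* if some Borel measure $\mu$ gives mass $\asymp s^Q$ to every ball of radius $s$, for $s$ up to the diameter. By definition, $\operatorname{Confdim}\partial\Gamma$ is the infimum of the $Q$ for which some Ahlfors $Q$-regular metric is quasisymmetric to a visual metric.

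**Lemma 2** (compare [BP, Bo]). *Such a metric $\rho$ is $q$-summable for every $q>Q$.*

*Proof.* Visual metrics are Ahlfors regular [Co], hence uniformly perfect. Quasisymmetric maps on bounded uniformly perfect spaces are Hölder [He, Corollary 11.5]. This gives (A). Quasisymmetry also gives $H\ge1$ such that
$$(\xi|\zeta)\le(\xi|\eta)\ \Longrightarrow\ \rho(\xi,\eta)\le H\rho(\xi,\zeta).$$

Fix $g$ and put $s_x=\rho(x^*,(xg)^*)$. Let $B_x$ be the open $\rho$-ball with centre $x^*$ and radius $s_x/H$. If $\zeta\in B_x$, then this implication and (2) give
$$(x^*|\zeta)>(x^*|(xg)^*)\ge|x|-|g|-\kappa-2\delta.$$
By (H1), $(x|\zeta)\ge|x|-|g|-\kappa-3\delta$. If $B_x$ meets $B_y$ and $|x|=|y|$, one more application of (H1) gives $d(x,y)\le2(|g|+\kappa+4\delta)$.

So the balls $B_x$ with $|x|=n$ have overlap bounded independently of $n$, and
$$\sum_{|x|=n}s_x^Q\lesssim\sum_{|x|=n}\mu(B_x)\lesssim_g1.$$
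Together with (3), this gives $\sum_xs_x^q\lesssim_g\sum_ne^{-\varepsilon(q-Q)n}<\infty$. $\blacksquare$

Lemma 2 and the Proposition complete the proof of the Theorem.

## 5. Bowen–Margulis measures

The existence of the measure does not require a special metric either. This is due to Furman [Fu] (see also [BF]), and we recall a proof.

Let $\rho\asymp e^{-\sigma\langle\cdot|\cdot\rangle}$ be a visual metric for any admissible $\hat d$, for example the word metric. Let $D$ be its Hausdorff dimension and $\mu$ its Hausdorff measure. By [Co] and [BHM, Theorem 2.3], $\mu$ is Ahlfors regular and, uniformly in $g$,
$$\frac{d(g^*\mu)}{d\mu}\asymp j_g^D,\qquad\text{where } j_g(\xi)=e^{\sigma(2\langle g^{-1}|\xi\rangle-\hat d(1,g))}.$$
Thus $\nu_0=\rho^{-2D}\,\mu\otimes\mu$ is a Radon measure of full support on $\partial^2\Gamma$. The identity
$$\langle ga|gb\rangle=\langle a|b\rangle+\hat d(1,g)-\langle g^{-1}|a\rangle-\langle g^{-1}|b\rangle$$
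holds on $\Gamma$, and hence on $\partial\Gamma$ up to a bounded error. It gives $\rho(g\xi,g\eta)^2\asymp j_g(\xi)j_g(\eta)\rho(\xi,\eta)^2$. So $g^*\nu_0\asymp\nu_0$ uniformly in $g$.

Let $\nu=\sup_g g^*\nu_0$, defined by taking the supremum of the densities. Then $\nu$ is invariant and $\nu\asymp\nu_0$, so the Theorem applies to it. When $\rho=e^{-\sigma\langle\cdot|\cdot\rangle}$ comes from Mineyev's metric, $\nu_0$ is exactly the invariant measure in Nica's statement, and $\nu=\nu_0$.
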